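\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bfk}{\mathbf k}
\newcommand{\SD}{\mathsf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hL}{\widehat{\mathfrak L}}
\newcommand{\hCF}{\widehat{CF}}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
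\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\gsupp}{\gamma\text{-}\mathrm{supp}}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator*{\colim}{colim}

\title{The $\gamma$-support as a micro-support\\ beyond cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\gamma$-support of a spectral limit of exact Lagrangians in a cotangent bundle is known to be the reduced micro-support of a sheaf. We extend this to every symplectic manifold which is closed or convex at infinity, and to limits of Hamiltonian images of any closed connected Lagrangian. In each Weinstein neighborhood, Floer complexes assemble into a sheaf whose reduced micro-support is the $\gamma$-support. No exactness, monotonicity or unobstructedness is assumed, the spectral distance being truncated below the bubbling threshold. As an application, we obtain the same description for the usual Humili\`ere completions in Liouville and aspherical manifolds.
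\end{abstract}

\section{Introduction}

The spectral distance $\gamma$, which goes back to \cite{Vit92}, compares Lagrangian submanifolds through their filtered Floer cohomology. The study of the resulting completions began with Humili\`ere \cite{Hum}. Viterbo \cite{Vit22} attached to each element $L$ of such a completion a closed subset of the ambient manifold, its \emph{$\gamma$-support}. A point lies outside it when all Hamiltonians supported near that point fix $L$. This definition applies to exact Lagrangians in Liouville manifolds and, more generally, to weakly exact ones.

In a cotangent bundle $T^*M$, the element $L$ also has a sheaf quantization $F_L$ on $M\times\bR$ \cite{Gui,Vit19,GV}. Asano, Guillermou, Humili\`ere, Ike and Viterbo \cite{AGHIV} showed that
\begin{equation}\label{eq:AGHIV}
\gsupp(L)=\RS(F_L),
\end{equation}
where $\RS$ is the reduced micro-support. This equality underlies the regularity and connectedness theorems of \cite{AGIV}. Sheaf quantizations of smooth Lagrangians have since been studied in other manifolds (see \cite{IK} and its references), but to our knowledge \eqref{eq:AGHIV} has remained a statement about cotangent bundles.

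We remove this restriction, together with the exactness assumption. Let $(X,\omega)$ be connected, and either closed or convex at infinity. Let $L_0\subset X$ be any closed connected Lagrangian. Floer theory modulo $T^\hbar$, for $\hbar$ below Chekanov's bubbling threshold, defines a spectral distance on the Hamiltonian images of $L_0$. This gives a completion $\hL(L_0)$ and a $\gamma$-support, which does not change when $\hbar$ decreases. For weakly exact $L_0$ it is Viterbo's $\gamma$-support (Section~\ref{sec:appl}).

Let $K$ be a second closed connected Lagrangian, and let $W\subset X$ be a Weinstein neighborhood of $K$, identified with an open unit disc bundle in $T^*K$. For $f\in C^\infty(K)$ with $|df|<1$, let $K_f\subset W$ be the graph of $-df$ and put $\Omega_f=\{(x,t)\in K\times\bR\mid t<f(x)\}$. We write $\hCF(K_f,L)$ for the Floer complex of $K_f$ and $L$, obtained as a limit along a Cauchy sequence (Section~\ref{subsec:SQ}). The coefficient field is $\bfk=\mathbb F_2$.

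\begin{theorem}\label{th:main}
Let $\hbar$ be small enough for $L_0$ and $K$, and let $L\in\hL(L_0)$. There are $\varepsilon>0$ and $F\in\SD(\bfk_{K\times\bR})$ such that, naturally in $f$,
\begin{equation}\label{eq:sections}
\RG(\Omega_f;F)\simeq\fib\bigl(\hCF(K_f,L)\to\hCF(K_{f-\varepsilon},L)\bigr).
\end{equation}
Every such sheaf satisfies
\begin{equation}\label{eq:main}
\gsupp(L)\cap W=\RS(F)\cap W .
\end{equation}
\end{theorem}

The sets $W$ cover $X$, so the theorem describes the whole $\gamma$-support. In fact we prove \eqref{eq:main} for every sheaf that \emph{represents} $L$ in the sense of Definition~\ref{def:rep}. The sheaf $F_L$ does so, and \eqref{eq:AGHIV} over $\mathbb F_2$ is a special case (Remark~\ref{rem:recover}).

The argument of \cite{AGHIV} uses that $L\mapsto F_L$ is a bi-Lipschitz embedding which respects the Hamiltonian action. A sheaf that sees only $W$ cannot determine $L$, so we proceed differently. A count of generators first characterizes the $\gamma$-support by continuation maps. A product argument then shows that the relevant property of a continuation map depends only on a germ of the test Lagrangian. Finally, micro-supports can be detected with very concave test functions, and this lets us pass from one Weinstein neighborhood to another.

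Several ingredients come from earlier work. Building a sheaf from Floer complexes with graphs is Viterbo's idea \cite{Vit19}. It was made homotopy coherent in cotangent bundles by Guillermou, Viterbo and Zhang \cite{GVZ}, who ask what the reduced micro-support of the sheaf attached to a Fukaya module is. The fiber in \eqref{eq:sections} is a form of Guillermou's doubling \cite{Gui}. Truncated Floer theory is due to Chekanov \cite{Che} (see also \cite{Oh}), and our distance is modeled on \cite{KiSh,Fuk,BCZ}. The proof of the Mayer--Vietoris lemma follows Varolgunes \cite{Var}; see \cite{AGV} for the Lagrangian theory. Lemma~\ref{lem:lens} adapts \cite[Prop.~5.1.1]{KS} and the lens criterion of \cite{GV}.

We treat characteristic $2$ only. We do not prove that $F$ is unique, nor do we glue the sheaves for different $W$. For monotone Lagrangians bounding discs, we do not compare the truncated distance with the untruncated one.

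Section~\ref{sec:prelim} sets up the Floer theory and constructs $F$. Equality \eqref{eq:main} is established in Section~\ref{sec:proof}, and Section~\ref{sec:appl} deals with Viterbo's completions.

\section{Preliminaries}\label{sec:prelim}

Our conventions are $\iota_{X_H}\omega=-dH$, and $\omega=\sum dp_i\wedge dx_i$ on cotangent bundles. The flow of $H$ is $\phi_H^t$, and $\phi_H=\phi_H^1$.

Let $\Lambda_0$ be the Novikov ring over $\bfk$, with variable $T$ and maximal ideal $\fm$, and put $R_a=\Lambda_0/T^a\Lambda_0$. For a module $A$ we set $|A|=\inf\{c\ge0\mid T^cA=0\}$. The \emph{defect} of a linear map $\alpha$ is $\max(|\ker\alpha|,|\coker\alpha|)$. A map of defect zero is an \emph{almost isomorphism}. By the kernel--cokernel exact sequence, each of the defects of $\alpha$, $\beta$, $\beta\alpha$ is at most the sum of the other two.

\subsection{Floer theory below the bubbling threshold}

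Fix a finite set $\cC$ of closed connected Lagrangians, for instance $\{L_0,K\}$. Fix a compatible almost complex structure $J_0$, of contact type at infinity. The monotonicity lemma \cite{Sik} gives $\hbar>0$ and a contractible $C^0$-neighborhood $\cJ$ of $J_0$, among compatible structures equal to $J_0$ at infinity, with the following property. For $J\in\cJ$, every nonconstant $J$-holomorphic sphere, or disc with boundary on a member of $\cC$, has area at least $2\hbar$.

Let $\cH$ be the vector space of functions on $[0,1]\times X$ which are compactly supported up to a constant. It is a group for the law $(GH)_t=G_t+H_t\circ(\phi_G^t)^{-1}$. A \emph{brane} is a pair $(N,G)\in\cC\times\cH$, with underlying Lagrangian $\phi_G(N)$. We use one letter for both. The group $\cH$ acts on branes on the left.

A path of branes $\kappa=(K_s)=(N,G^s)$ has the \emph{generating function}
\[
h_s=\int_0^1(\partial_sG^s_t)\circ\phi^t_{G^s}\circ\phi_{G^s}^{-1}\,dt\;\Big|_{K_s}.
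\]
The path is \emph{monotone} if $h_s\ge0$, and \emph{generated by $H$} if $h_s=H_s|_{K_s}$. For example, with $H^{(s)}_t=sH_{st}$, the path $(H^{(s)}K)$ is generated by $H$.

For a monotone path, let $Z_\kappa\subset K_0$ be the closed set of points $x$ such that $x\in K_s$ and $h_s(x)=0$ for all $s$. A brane is \emph{generic} for $\kappa$ if it is transverse to $K_0$ and $K_1$ and avoids the boundary of $Z_\kappa$ in $K_0$. Given countably many paths, a $C^\infty$-small perturbation makes any brane generic for all of them.

The following proposition collects the standard Floer theory that we need.

\begin{proposition}\label{prop:floer}
\leavevmode
\begin{itemize}
\item[(F1)] Branes are the objects of an $R_\hbar$-linear category with morphism spaces $HF(K,L)$, on which $\cH$ acts, the constants acting trivially. A transverse pair has an ungraded complex $CF(K,L)$, free over $R_\hbar$ on $K\cap L$, whose differential vanishes modulo $\fm$. There is an almost isomorphism $\rH(CF(K,L))\to HF(K,L)$, compatible with products and continuation maps.
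\item[(F2)] A monotone path $\kappa$ defines $e_\kappa\in HF(K_0,K_1)$. This element is equivariant, multiplicative under concatenation, and invariant under homotopy through monotone paths with fixed ends. A constant path gives the identity. Adding $c\ge0$ to the generating function multiplies $e_\kappa$ by $T^c$.
\item[(F3)] For $H\ge0$, let $e_H(K)\in HF(K,HK)$ be the element of the path $(H^{(s)}K)$. Then $e_H(L)\circ a=H(a)\circ e_H(K)$ for all $a\in HF(K,L)$.
\item[(F4)] If $L$ is generic for $\kappa$, composition with $e_\kappa$ is induced by a chain map $CF(K_1,L)\to CF(K_0,L)$. Modulo $\fm$, this map fixes the points of $L\cap Z_\kappa$ and kills the other generators. The complexes and the chain map lift to $R_{2\hbar}$.
\end{itemize}
\end{proposition}

\begin{proof}
Transversality, compactness and gluing for holomorphic polygons with moving boundary conditions are used as in \cite{Oh} and \cite[\S\S8--10]{Sei}. We recall the construction in order to check the energy bounds.

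A Floer datum on a disc $\Sigma$ with boundary punctures is a map $z\mapsto(G^z,J^z)\in\cH\times\cJ$, translation invariant on the strip-like ends. Each boundary arc is labeled by some $N\in\cC$, and we require $(N,G^z)$ to be a monotone path when the arc is traversed clockwise. Since $\cH\times\cJ$ is contractible, families of boundary data always extend. We count rigid maps $u$, holomorphic for $(\phi_{G^z})_*J^z$ and with $u(z)\in\phi_{G^z}(N)$ on the boundary, with weight $T^{E(u)}$, where
\[
E(u)=\int_\Sigma u^*\omega+\int_{\partial\Sigma}h_s(u(s))\,ds .
\]
Both terms are nonnegative. The sum is additive under gluing and, by Stokes' formula, locally constant in families. A bubble would be the image under some $\phi_{G^z}$ of a $J^z$-holomorphic sphere, or disc on $N$. So no bubbling occurs when $E<2\hbar$, and the usual identities hold over $R_{2\hbar}$.

A solution of positive energy is nonconstant, or has a boundary point where $h_s>0$. Such solutions become regular after perturbing $J^z$, or the path near that point, and this preserves monotonicity. A solution of energy zero is constant. If $L$ is generic for $\kappa$, the constant strips of energy zero lie at points near which the path is stationary, so they are regular of index zero. This gives (F4).

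Strips, triangles and once-punctured discs define differentials, continuation maps, products and the elements $e_\kappa$. For an arbitrary pair we set $HF(K,L)=\varprojlim_G\rH(CF(K,GL))$. The limit is over those $G$ with $\inf G>0$ for which the pair is transverse, with the continuation maps of linear paths. For a transverse pair the positive constants are cofinal, which gives the almost isomorphism in (F1). Homotopies of data give (F2).

For (F3), cut the path $(H^{(s)})$ at $s=r$. Move the $K$-side of a strip along the first part and the $L$-side along the second. The input lies in $CF(H^{(r)}K,H^{(r)}L)=CF(K,L)$, and varying $r$ from $0$ to $1$ gives the required homotopy. Applied to linear paths, the same homotopy makes the products compatible with the limit over $G$.
\end{proof}

By (F2), a path with zero generating function gives an isomorphism.

\subsection{The \texorpdfstring{$\gamma$}{gamma}-support and continuation maps}

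For branes $L,L'$ put
\[
\gamma(L,L')=\inf\{c\ge0\mid \exists\,u\in HF(L,L'),\ v\in HF(L',L),\ vu=T^c,\ uv=T^c\}.
\]
This is an $\cH$-invariant pseudo-distance. By (F2), the ends of a path with $|h_s|\le a$ are at distance at most $2a$. Let $\hL$ be the separated completion of the set of branes, and let $\hL(L_0)$ be the closure of the $\cH$-orbit of $L_0$.

\begin{definition}[after \cite{Vit22}]
A point $z\in X$ is outside $\gsupp(L)$, for $L\in\hL$, if it has a neighborhood $U$ such that $HL=L$ for every $H$ compactly supported in $[0,1]\times U$.
\end{definition}

For a monotone path $\kappa$ and a brane $L$, let $\delta(\kappa,L)$ be the defect of $HF(K_1,L)\to HF(K_0,L)$. This map commutes with composition on the side of $L$, so $\delta(\kappa,L)$ is $1$-Lipschitz in $L$. It therefore extends to $L\in\hL$. We call $\kappa$ \emph{invisible} for $L$ if $\delta(\kappa,L)=0$. A concatenation of invisible paths is invisible.

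For $H\ge0$, composition with $e_H(H^{-1}L)$ defines
\[
\sigma_H(K,L)\colon HF(K,H^{-1}L)\to HF(K,L).
\]
Its defect $\delta(K,L;H)$ is $1$-Lipschitz in $K$, and
\begin{equation}\label{eq:pathH}
\delta(\kappa,L)=\delta(K,L;H)\quad\text{for every path $\kappa$ which starts at $K$ and is generated by $H$.}
\end{equation}
Indeed, for $\kappa=(H^{(s)}K)$ this is (F3). In general, the family $H^{(a)}(H^{(b)})^{-1}K_b$ has diagonal $\kappa$, is monotone in $a$, and has zero generating function in $b$. Hence $e_\kappa$ is $e_H(K)$ followed by an isomorphism.

\begin{lemma}\label{lem:bars}
Let $C$ be the reduction to $R_\hbar$ of a finite free complex over $R_{2\hbar}$. Then $\rH(C)$ is finitely presented, and $|\rH(C/T^{\hbar'})|=\min(|\rH(C)|,\hbar')$ for $0<\hbar'\le\hbar$.
\end{lemma}

\begin{proof}
Over $R_{2\hbar}$, choose bases $(x_i)$, $(y_i)$ with $dx_i=T^{a_i}y_i$, and let $I=\{i\mid a_i<\hbar\}$. For $i\in I$, the relation $d^2=0$ shows that $T^\hbar$ divides $dy_i$. So, modulo $\fm$, these $y_i$ lie in the span of the $x_j$ with $j\notin I$. The family $(x_i,y_i)_{i\in I}$ can thus be completed to a basis by some of these $x_j$.

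It follows that $C$ is a sum of pieces $x\mapsto T^ay$ with $a<\hbar$, whose homology is $R_a^2$, and of copies of $R_\hbar$ with zero differential. Both claims hold for each piece.
\end{proof}

If $L$ is generic for $\kappa$ and $Q$ is the cone of the continuation map, the long exact sequence gives
\begin{equation}\label{eq:cone}
\delta(\kappa,L)\le|\rH(Q)|\le2\,\delta(\kappa,L).
\end{equation}
Let $\delta'$ be the defect computed with $\hbar'\le\hbar$. Lemma~\ref{lem:bars} yields $\min(\delta,\hbar')\le2\delta'$ and $\delta'\le2\delta$, and these inequalities extend to $\hL$ by density. Thus \emph{invisibility does not change when $\hbar$ decreases}.

\begin{lemma}[Mayer--Vietoris]\label{lem:MV}
Let $S_1,S_2\subset X$ be disjoint compact sets, and let $(K_{a,b})_{a,b\in[0,1]}$ be a family of branes. Assume that the paths in the variable $a$ (resp.\ $b$) are generated by nonnegative Hamiltonians supported in $S_1$ (resp.\ $S_2$). If $L$ is generic for the four edges, the square formed by the complexes $CF(K_{a,b},L)$, $a,b\in\{0,1\}$, is homotopy cartesian, for any choice of homotopy.
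\end{lemma}

\begin{proof}
Modulo $\fm$ the differentials vanish, and by (F4) the square is a direct sum of squares indexed by points $x\in X$. If $x\notin S_1$, both arrows in the direction $a$ are identities. If $x\notin S_2$, both arrows in the direction $b$ are. So the total complex is acyclic modulo $\fm$. Lift a contraction to a map $k$. Then $dk+kd$ is an invertible chain map, and the total complex is contractible.
\end{proof}

\subsection{Sheaf quantization in a Weinstein neighborhood}\label{subsec:SQ}

A \emph{chart} consists of a brane $K$, a Riemannian metric on it, and a symplectic embedding into $X$ of a neighborhood of $\{|p|\le1\}\subset T^*K$ extending the inclusion of $K$. We denote it by $W$, the image of $\{|p|<1\}$. Fix $r>1$ and a cut-off function $\chi\ge0$, supported in the embedded neighborhood and equal to $1$ on $\{|p|\le r\}$.

Let $\cP_r=\{f\in C^\infty(K)\mid|df|<r\}$ and $\cP=\cP_1$. For $f\in\cP_r$, the brane $K_f=(\chi f)K$ has the graph of $-df$ as underlying Lagrangian. A path $(K_{f_s})$ has generating function $\partial_sf_s$.

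Fix $L\in\hL$. For $f\le g$, all monotone families from $f$ to $g$ are homotopic, and we write $\delta(f,g)$ for their defect against $L$. By (F2), the continuation map from $K_{f+c}$ to $K_f$ is $T^c$ times an isomorphism, naturally in $f$. In particular $\delta(f,f')\le\max(f'-f)$. Hence $\delta(f,g)$ is $C^0$-continuous in $(f,g)$, and unchanged when a constant is added to both functions.

For $F$ in the unbounded derived category $\SD(\bfk_{K\times\bR})$, let $\MS(F)$ be its micro-support \cite{KS,RoS}. The reduced micro-support $\RS(F)$ is the closure in $T^*K$ of
\[
\{(x,\xi/\tau)\mid(x,t;\xi,\tau)\in\MS(F),\ \tau>0\}.
\]

\begin{definition}\label{def:rep}
The sheaf $F$ \emph{represents} $L$ in $W$ if, for all $f\le g$ in $\cP$, we have $\delta(f,g)=0$ if and only if $\RG(\Omega_{g+c};F)\to\RG(\Omega_{f+c};F)$ is an isomorphism for every $c\in\bR$.
\end{definition}

From now on $\SD(\bfk)$ is the derived $\infty$-category, limits and colimits are homotopical, and ungraded complexes are viewed as $1$-periodic ones.

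\paragraph{The complexes $\hCF(K_f,L)$.}
Choose smooth functions $\psi_j$ on $\bR$, vanishing on $(-\infty,1/j]$, with $0\le\psi_j'\le1$, and converging uniformly to $\max(\cdot,0)$. For $f,g\in\cP_r$ put $w_1=\psi_j(f-g)$, $w_2=\psi_j(g-f)$ and $m=(f+g-w_1-w_2)/2$. Then $w_1$ and $w_2$ have disjoint supports. The functions
\begin{equation}\label{eq:quad}
m,\quad m+w_1,\quad m+w_2,\quad m+w_1+w_2
\end{equation}
lie in $\cP_r$, since their differentials are pointwise convex combinations of $df$ and $dg$. They converge uniformly to $\min(f,g)$, $f$, $g$, $\max(f,g)$. Let $\cP^0\subset\cP_r$ be a countable set, stable under addition of rational constants, which contains the functions \eqref{eq:quad} for all $j$ and for $(f,g)$ in a $C^0$-dense set.

Choose branes $L_n\to L$ with $\gamma(L_n,L_{n+1})<2^{-n}$, generic for all monotone linear paths in $\cP^0$. We also arrange that $L_n$ is transverse to $L_{n+1}$, and that $L_n\cap L_{n+1}$ avoids $K_f$ for $f\in\cP^0$. Choose cycles $u_n\in CF(L_n,L_{n+1})$ whose classes have two-sided inverses up to $T^{2^{-n}}$.

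A chain $f_0\le\dots\le f_k$ in $\cP^0$ determines the usual $(k-1)$-cube of broken monotone paths in the simplex that it spans. Counting strips over these cubes makes $f\mapsto CF(K_f,L_n)$ a functor $(\cP^0)^{\mathrm{op}}\to\SD(\bfk)$. Counting triangles with input $u_n$ gives a natural transformation to the next functor. This is the construction of \cite[\S4]{GVZ}, with the data of Proposition~\ref{prop:floer}. The only strips of energy zero are constants over the interior of $\{f_0=f_k\}$, which are regular, and there are no triangles of energy zero.

Put $C(f)=\colim_nCF(K_f,L_n)$. The map $\rH(CF(K_f,L_n))\to\rH(C(f))$ has defect at most $2^{1-n}$. So for $f\le g$ in $\cP^0$, the map $\rH(C(g))\to\rH(C(f))$ has defect $\delta(f,g)$.

Let $Y$ be the set $K\times\bR$ with the topology whose open sets are $\emptyset$, $Y$, and the $\Omega_f$ with $f$ an $r$-Lipschitz function. For $\Omega$ open in $Y$, set
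\[
\widehat C(\Omega)=\lim_{h\in\cP^0,\ \overline{\Omega_h}\subset\Omega}C(h),
\qquad\hCF(K_f,L)=\widehat C(\Omega_f),
\]
the closure being taken in the usual topology.

The presheaf $\widehat C$ is a sheaf on $Y$. It vanishes on $\emptyset$, and it sends directed unions to limits because $K$ is compact. It remains to treat the union of $\Omega_f$ and $\Omega_g$. Lipschitz functions can be smoothed with arbitrarily small loss in the constant. So, after subtracting rational constants, we find quadruples \eqref{eq:quad} in $\cP^0$ increasing strictly to $\min(f,g),f,g,\max(f,g)$. By Lemma~\ref{lem:MV}, $C$ sends each of them to a cartesian square. The Mayer--Vietoris square of $\widehat C$ is their limit.

\begin{proposition}\label{prop:exist}
If $0<\varepsilon<(r-1)\,\mathrm{inj}(K)$, there is a sheaf $F$ satisfying \eqref{eq:sections} for $f\in\cP$.
\end{proposition}

\begin{proof}
For $P=(x,t)\in K\times\bR$, consider the $r$-Lipschitz functions
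\[
a_P(y)=t-r\,d(x,y),\qquad b_P(y)=\min\bigl(a_P(y),\,t-\varepsilon-d(x,y)\bigr).
\]
For a singular simplex $\sigma$ in $K\times\bR$, let $a_\sigma$ and $b_\sigma$ be their minima over $P$ in the image of $\sigma$. For $U$ open in the usual topology, define a complex of sheaves on $Y$ by
\[
\cE_j(U)=\bigoplus_{\sigma\colon\Delta^j\to U}\bfk_{\Omega_{a_\sigma}}/\bfk_{\Omega_{b_\sigma}},
\]
with the singular boundary. Its stalk at $(y,s)$ is the singular chain complex of the pair $(U\cap A,U\cap B)$, where $A=\{P\mid s<a_P(y)\}$ and $B=\{P\mid s<b_P(y)\}$ are open. Thus $\cE(U)$ has homology in degrees $0,\dots,\dim K+2$. Looking at stalks, $\cE$ sends Mayer--Vietoris squares to pushouts and directed unions to colimits.

The bounded below derived category of $Y$ is equivalent to the category of bounded below $\SD(\bfk)$-valued sheaves on $Y$, and uniformly bounded filtered colimits agree in both \cite[\S2.1.2]{Lur}. Hence
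\[
F(U)=\RHom(\cE(U),\widehat C)
\]
is a $\SD(\bfk)$-valued sheaf on the manifold $K\times\bR$. Equivalently, it is an object of $\SD(\bfk_{K\times\bR})$ (see \cite[\S4]{RoS}).

Let $f\in\cP$. For $P\in\Omega_f$ we have $a_P\le f$ and $b_P\le f-\varepsilon$. This gives an augmentation
\[
\cE(\Omega_f)\to\bfk_{\Omega_f}/\bfk_{\Omega_{f-\varepsilon}},
\]
natural in $f$. To obtain \eqref{eq:sections}, it suffices to prove that it is a quasi-isomorphism.

Write $d=d(x,y)$. The sets $\Omega_f\cap A$ and $\Omega_f\cap B$ project, with intervals as fibers, onto
\[
A'=\{x\mid s+rd<f(x)\},\qquad B'=\{x\mid s+\max(rd,\varepsilon+d)<f(x)\}.
\]
These two sets agree where $d\ge\varepsilon/(r-1)$. By excision we may intersect them with a ball around $y$ whose radius lies between $\varepsilon/(r-1)$ and $\mathrm{inj}(K)$. Since $|df|<1$, both intersections are empty or star-shaped about $y$. The first contains $y$ exactly when $s<f(y)$, and the second exactly when $s<f(y)-\varepsilon$. So the augmentation is a quasi-isomorphism on stalks.
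\end{proof}

\begin{proposition}\label{prop:rep}
A sheaf satisfying \eqref{eq:sections} represents $L$ in $W$.
\end{proposition}

\begin{proof}
Fix $f\le g$, and let $Q_c$ be the fiber of $\widehat C(\Omega_{g+c})\to\widehat C(\Omega_{f+c})$. Then $Q_c=\lim_{c'<c}Q_{c'}$. By \eqref{eq:sections}, all the restriction maps in Definition~\ref{def:rep} are isomorphisms if and only if all the maps $Q_c\to Q_{c-\varepsilon}$ are.

For $f'\le g'$ in $\cP^0$, let $Q(f',g')$ be the fiber of $C(g')\to C(f')$. Its cohomology is an extension of the kernel of $\rH(C(g'))\to\rH(C(f'))$ by the cokernel. For rational $a>0$, the map $Q(f'+a,g'+a)\to Q(f',g')$ acts on this kernel and cokernel as $T^a$ times an isomorphism. Hence:
\begin{itemize}
\item[(a)] if this map vanishes in cohomology, then $\delta(f',g')\le a$;
\item[(b)] if $\delta(f',g')<a$, then $Q(f'+2a,g'+2a)\to Q(f',g')$ vanishes in cohomology.
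\end{itemize}

Suppose $c-c'>2\delta(f,g)$. Choose a rational $a$ with $\delta(f,g)<a<(c-c')/2$. Choose $f'\le g'$ in $\cP^0$ slightly above $f+c'$ and $g+c'$. The map $Q_c\to Q_{c'}$ factors through the map in (b), so it vanishes in cohomology.

If $\delta(f,g)=0$, this holds for all $c'<c$, and therefore $Q_c=0$ for all $c$.

Conversely, suppose that all the maps $Q_c\to Q_{c-\varepsilon}$ are isomorphisms. Since $\delta(f,g)\le\hbar$, a sufficiently long composite of them vanishes in cohomology, so $Q_0=0$. Given a rational $a>0$, choose $f'\le g'$ in $\cP^0$ with $f'<f<f'+a$ and $g'<g<g'+a$. The map in (a) factors through $Q_0$, so $\delta(f',g')\le a$. Letting $a\to0$ gives $\delta(f,g)=0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin by expressing the $\gamma$-support through continuation maps.

\begin{proposition}\label{prop:dyn}
Let $L\in\hL$. A point $z$ lies outside $\gsupp(L)$ if and only if it has a neighborhood $B$ such that every path generated by a Hamiltonian $H\ge0$ supported in $B$ is invisible for $L$.
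\end{proposition}

\begin{proof}
Let $\Delta(H,L)$ be the supremum of $\delta(\kappa,L)$ over the paths generated by $H$. It is $1$-Lipschitz in $L$, and $\Delta(H\circ\phi_G^{-1},GL)=\Delta(H,L)$. For a brane $L'$ we claim that
\begin{equation}\label{eq:yoneda}
\max\bigl(\gamma(H^{-1}L',L'),\,\Delta(H,L')\bigr)\le\delta(L',L';H)+\delta(H^{-1}L',L';H).
\end{equation}
Put $e=e_H(H^{-1}L')$, and let $\alpha$ and $\beta$ exceed the two terms on the right. There is $v$ with $ev=T^\alpha$. Then $e(ve-T^\alpha)=0$, whence $T^\beta ve=T^{\alpha+\beta}$. So $T^\beta v$ is a two-sided inverse of $e$ up to $T^{\alpha+\beta}$. With \eqref{eq:pathH}, this proves the claim.

Suppose that $\Delta(H,L)=0$ for all $H\ge0$ supported in $B$. By \eqref{eq:yoneda} we have $\gamma(H^{-1}L',L')\le2\gamma(L,L')$ for every brane $L'$, so $HL=L$. Now let $H$ be supported in $B$, of any sign. Take an autonomous $G\ge0$, supported in $B$ and equal to a large constant near $\supp H$. Then $GH=G+H\ge0$. So $G$ and $GH$ fix $L$, and hence so does $H$.

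Conversely, suppose that all Hamiltonians supported in a neighborhood $U$ of $z$ fix $L$. Choose $b$ so that each member of $\cC$ has a Morse function with at most $b$ critical points, and put $m=2b+1$. Choose a neighborhood $B\subset U$ of $z$, and $G_1,\dots,G_m$ supported in $U$, such that the sets $\phi_{G_i}(B)$ are pairwise disjoint. Let $H\ge0$ be supported in $B$. Put $H_i=H\circ\phi_{G_i}^{-1}$ and $\widetilde H=\sum H_i$. Since $G_iL=L$, we have $\Delta(H_i,L)=\Delta(H,L)$ for all $i$.

Let $\eta>0$. Choose branes $L'$ and $K$ with $\gamma(L,L')<\eta$ and $\gamma(K,L')<\eta$, meeting transversally in at most $b$ points. We may take $L'$ generic for the finitely many paths used below. Every Hamiltonian supported in $U$ moves $L'$ by less than $2\eta$. Put
\[
A_0=\rH(CF(K,L')),\qquad A_1=\rH(CF(\widetilde HK,L'))=\rH(CF(K,\widetilde H^{-1}L')).
\]
Multiplication by $T^{2\eta}$ on $A_1$ factors through $A_0$.

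Over the valuation ring $\Lambda_0$, the number of generators of a finitely presented module does not increase on passing to a finitely generated submodule or to a quotient. So $A_0$ and $T^{2\eta}A_1$ have at most $b$ generators each. Let $A$ be the homology of the cone of $CF(\widetilde HK,L')\to CF(K,L')$. The exact sequence $A_0\to A\to A_1$ of finitely presented modules shows that $T^{2\eta}A$ has at most $2b$ generators.

On the other hand, Lemma~\ref{lem:MV} and induction show that this cone is the direct sum of the $m$ cones of $CF(H_iK,L')\to CF(K,L')$. Since $\Lambda_0$ is local and $m>2b$, the homology of one of them is killed by $T^{2\eta}$. For that index $i$ we get $\delta(K,L';H_i)\le2\eta$, and therefore
\[
\delta(L',L';H_i)\le3\eta,\qquad\delta(H_i^{-1}L',L';H_i)\le5\eta.
\]
By \eqref{eq:yoneda}, $\Delta(H,L)=\Delta(H_i,L)\le9\eta$. Since $\eta$ is arbitrary, $\Delta(H,L)=0$.
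\end{proof}

Next comes the corresponding statement for sheaves. For a smooth nondecreasing family $(f_s)_{s\in[0,1]}$ in $\cP$, let $\Mov(f_\bullet)$ be the closure of $\{(s,x)\mid\partial_sf_s(x)>0\}$. We say that the family is \emph{carried by} $U\subset W$ if $(x,-df_s(x))\in U$ for all $(s,x)\in\Mov(f_\bullet)$. If $U$ is open, such a family is generated by a nonnegative Hamiltonian supported in $U$, namely a cut-off of $\partial_sf_s$.

\begin{lemma}\label{lem:lens}
Let $F$ represent $L$ in $W$.
\begin{itemize}
\item[(i)] Every family carried by $W\setminus\RS(F)$ is invisible for $L$.
\item[(ii)] Let $U\subset W$ be a neighborhood of a point $z$, lying over a coordinate chart of $K$, and let $C_0>0$. Suppose that every family carried by $U$, with $\Hess f_s\le-C_0$ on $\Mov(f_\bullet)$, is invisible for $L$. Then $z\notin\RS(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply the non-characteristic deformation lemma (\cite[Prop.~2.7.2]{KS}, and \cite[\S2]{RoS} for unbounded complexes) to $U_s=\Omega_{f_s+c}$. Its hypothesis is that $\RG_{(K\times\bR)\setminus U_{s'}}F$ vanishes at each point of $\bigcap_{s''>s}\overline{U_{s''}\setminus U_s}$, for $s'\ge s$. Such a point has the form $(x,f_s(x)+c)$ with $(s,x)\in\Mov(f_\bullet)$. If it is not in $U_{s'}$, then $f_{s'}(x)=f_s(x)$ and hence $df_{s'}(x)=df_s(x)$. The outward conormal $(-df_s(x),1)$ is not in $\MS(F)$, so the hypothesis holds.

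(ii) Write $z=(0,p_0)$. Choose $f^0\in\cP$ with $-df^0(0)=p_0$ and $\Hess f^0\le-C_0$ near $0$. Let $\rho,\mu>0$ be small. Let $\zeta$ be a cut-off function equal to $1$ on $\{|y|\le3\rho\}$, supported in $\{|y|<4\rho\}$, with $|d\zeta|\le2/\rho$. Fix $c\in\bR$. For a $\mu$-Lipschitz function $v$ on $\bR^n$ with $v(y)\le\mu(\rho-|y|)$, put
\[
\Sigma_v=\{(y,t)\mid0\le t-f^0(y)-c<v(y)\}.
\]
We claim that $\RHom(\bfk_{\Sigma_v},F)=0$. We may assume $\max v>0$, so that $|v|\le5\mu\rho$ on $\supp\zeta$.

First let $v$ be smooth and concave. Let $\theta\le\min(\cdot,0)$ be a smooth, concave, nondecreasing function on $\bR$, equal to the identity on $(-\infty,-\mu\rho]$. The family
\[
f_s=f^0+\zeta\cdot\bigl((1-s)\,\theta(v)+sv\bigr)
\]
is nondecreasing and moves only over $\{|y|\le2\rho\}$, where $f_s-f^0$ is concave. For $\rho,\mu$ small, it lies in $\cP$ and is carried by $U$. So it is invisible, and $\RG(\Omega_{f_1+c};F)\to\RG(\Omega_{f_0+c};F)$ is an isomorphism.

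Any concave $v$ is an increasing limit of smooth concave ones, and we may let $\theta$ increase to $\min(\cdot,0)$ at the same time. Sections on an increasing union form a limit, so the claim holds for all concave $v$.

The open subgraph of a general $v$ is covered by the open subgraphs of the functions $v(y_1)-\mu|y-y_1|$. Their finite intersections are again subgraphs of concave functions. The claim for $v$ follows by \v Cech descent for the sheaf $\RG_{\{t\ge f^0+c\}}F$.

Now consider a point $(y_1,t_1)$ with $|y_1|<\rho/4$. Consider also a half-space $\{t\ge f^0(y)+c+w(y)\}$ whose boundary passes through it, with $w$ of class $C^1$ and $|dw(y_1)|<\mu/2$. We may choose $c$ so that $w(y_1)=\mu\rho/2$, and modify $w$ away from $y_1$ to make it $\mu/2$-Lipschitz. Put $v_\eta=w(y_1)+\eta-\mu|y-y_1|$. As $\eta\to0$, the sets $\Sigma_{v_\eta}\setminus\Sigma_{\min(v_\eta,w)}$ form a basis of neighborhoods of $(y_1,t_1)$ in the half-space. By the claim, the local cohomology of $F$ supported in the half-space vanishes at $(y_1,t_1)$.

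Therefore $\RS(F)$ avoids the neighborhood $\{|y|<\rho/4,\ |p+df^0(y)|<\mu/2\}$ of $z$.
\end{proof}

The next lemma is the geometric core of the proof. The branes approximating $L$ have no bounded geometry, so we cannot confine curves with boundary on them. We only confine curves with boundary on fixed test Lagrangians, and then use associativity.

\begin{lemma}[Locality]\label{lem:local}
Let $K$ and $N$ be branes, and let $D\subset K$ be a closed embedded disc of full dimension which has a neighborhood in $K$ contained in $N$. Let $H\ge0$ be compactly supported, with $K\cap\supp H\subset\operatorname{Int}D$. For $L\in\hL$, if $\delta(N,L;H)=0$ then $\delta(K,L;H)=0$.
\end{lemma}

\begin{proof}
Choose coordinates with $D=\{|x|\le1\}$ and a neighborhood of $\{|x|\le3\}$ contained in $K\cap N$. Take a chart $W$ for $K$ which is thin in the following sense. Inside $\supp\chi$, the set $\supp H$ lies over $\operatorname{Int}D$, and $N$ coincides with the zero section over $\{|x|\le3\}$.

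Let $g\ge0$ be a $C^1$-small function on $K$ with $g^{-1}(0)=D$. We require it to be Morse outside $D$, and radial with positive radial derivative on $\{1<|x|\le3\}$. Let $q\ge0$ equal $|x|^2$ on $\{|x|\le3\}$, and put $g_\eta=g+\eta q$. For small $\eta>0$ this function is Morse, and its only critical point in $\{|x|\le3\}$ is the origin $y$.

Let $\zeta$ be a cut-off function equal to $1$ on $\{|x|\le2\}$ and supported in $\{|x|<3\}$. Let $V$ be the part of $\overline W$ over $\{|x|\le3/2\}$. Put $N_\eta=(\chi\zeta g_\eta/2)N$. For $\eta>0$, perturb $N_\eta$ away from $V$ to make it transverse to $K$ and $K_{g_\eta}$, by an amount tending to $0$ with $\eta$.

\smallskip
\emph{Step 1. There is $\hbar'>0$, independent of $\eta$, such that the continuation element from $K$ to $K_{g_\eta}$ factors through $N_\eta$ modulo $T^{\hbar'}$.}

In $V$, the Lagrangians $K$, $N_\eta$, $K_{g_\eta}$ are three discs, any two of which meet only at $y$. Near $\partial V$ they are pairwise disjoint, uniformly in $\eta$. They and the Floer data may be taken in bounded families. By the monotonicity lemma, a strip or triangle on them which has a corner at $y$ and leaves $V$ has area at least some $\hbar'>0$. One which stays in $V$ has all its corners at $y$, so it has area zero by Stokes' formula and is constant. Modulo $T^{\hbar'}$, the point $y$ is therefore a cycle in each of the three complexes. The only possible contribution to the product $y\cdot y$ is the constant triangle.

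Now consider a once-punctured disc contributing to the continuation element of the path $(K_{sg_\eta})$. If it leaves $W$, its area is bounded below. If it stays in $W$, its energy is the value of $g_\eta$ at the output, which is bounded below unless the output is $y$. After decreasing $\hbar'$, only the constant disc at $y$ remains.

Both constant solutions are regular of index zero. Indeed, the tangent spaces at $y$ are $\{p=0\}$, $\{p=-\eta x\}$ and $\{p=-2\eta x\}$. So each linearized problem deforms to a sum of problems in $\mathbb C$. In each of these, the boundary line, completed at the punctures by the short negative rotation, turns by $-\pi$, exactly as for a constant strip. The index is thus zero, and the kernel vanishes by the energy identity.

Modulo $T^{\hbar'}$, the continuation element is therefore $y=y\cdot y$, which proves Step 1.

\smallskip
\emph{Step 2.} We work modulo $T^{\hbar'}$, which does not affect invisibility. Let $L'$ be a generic brane. For a brane $P$, write $\ker_P$ and $\coker_P$ for the kernel and cokernel of $\sigma_H(P,L')$. These are contravariant functors of $P$.

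The Hamiltonians $\chi g$ and $H$ have disjoint supports. By Lemma~\ref{lem:MV} and (F3), the square comparing $\sigma_H(K_g,L')$ with $\sigma_H(K,L')$ comes from a cartesian square of complexes. Its Mayer--Vietoris sequence shows that
\[
\ker_{K_g}\to\ker_K
\]
is onto, up to a module killed by every $T^c$ with $c>0$. Put $c_\eta=\eta\max q$. Since $0\le g_\eta\le g+c_\eta$, Step 1 shows that $T^{c_\eta}$ times this map factors through $\ker_{N_\eta}$. Thus $|\ker_K|\le c_\eta+|\ker_{N_\eta}|$. Letting $\eta\to0$ gives
\[
|\ker_K|\le\delta(N_0,L';H).
\]
The brane $N_0$ is obtained from $N$ by a nonnegative Hamiltonian whose support avoids $\supp H$. By Lemma~\ref{lem:MV}, the cones of $\sigma_H$ for $N_0$ and $N$ are quasi-isomorphic. So $\delta(N_0,L';H)\le2\delta(N,L';H)$ by \eqref{eq:cone}.

For the cokernel, repeat Step 1 with $K_{-g_\eta}$, a perturbation of $(-\chi\zeta g_\eta/2)N$, and $K$, in this order. The Mayer--Vietoris sequence now shows that $\coker_K\to\coker_{K_{-g}}$ is injective, up to a module killed by every $T^c$. As before, $T^{c_\eta}$ times this map factors through the middle brane, and we get $|\coker_K|\le2\delta(N,L';H)$.

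Hence $\delta(K,L';H)\le2\delta(N,L';H)$ modulo $T^{\hbar'}$, where $\hbar'$ does not depend on $L'$. It remains to let $L'$ tend to $L$.
\end{proof}

\begin{lemma}[Change of chart]\label{lem:chart}
If $F$ and $F'$ represent $L$ in charts $W$ and $W'$, then $\RS(F)$ and $\RS(F')$ agree in $W\cap W'$.
\end{lemma}

\begin{proof}
Let $K,K'$ be the bases of the charts, and let $z\in(W\cap W')\setminus\RS(F)$. By symmetry it suffices to show $z\notin\RS(F')$. We may assume that the cotangent fibers of the two charts are transverse at $z$. Otherwise we pass through a third chart whose fiber at $z$ is transverse to both. Such a chart is obtained by moving $W$ by a Hamiltonian diffeomorphism fixing $z$, and it carries a representing sheaf by Propositions~\ref{prop:exist} and~\ref{prop:rep}.

Fix coordinates on $K'$. Where $\Hess f\le-C_0$ with $C_0$ large, the tangent space to $K'_f$ is close to the fiber of $W'$. So there are $C_0$ and an open neighborhood $U\subset(W\cap W')\setminus\RS(F)$ of $z$ such that $K'_f$ is transverse to the fibers of $W$ at every point of $U$ where $\Hess f\le-C_0$.

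Let $(f_s)$ be a family in the chart $W'$ as in Lemma~\ref{lem:lens}(ii). We must show that it is invisible. By compactness, it is enough to treat its restriction to $[s,s']$, for $s,s'$ close to a given $s_0$.

Cover $\{x\mid(s_0,x)\in\Mov(f_\bullet)\}$ by the interiors of finitely many closed discs $D_i\subset K'$. By transversality we may take them so small that the part of $K'_{f_{s_0}}$ over a neighborhood of $D_i$ lies in $U\cap K_{h_i}$, for some function $h_i$ on $K$ with $|dh_i|<1$. A fixed partition of unity decomposes the passage from $f_s$ to $f_{s'}$ into steps $f\le f+w$. In each step, $w$ is supported in the interior of one disc $D_i$, and $w$ and $f-f_{s_0}$ are $C^2$-small.

Consider one such step. Deform $K_{h_i}$ by a cut-off of $f-f_{s_0}$. The result is a $C^1$-small exact perturbation, hence a graph $K_h$ with $|dh|<1$. It contains the part of $K'_f$ over a neighborhood of $D_i$.

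Let $H$ be the product of $w$ with a fixed cut-off function, supported in $U$ and equal to $1$ near the part of $K'_{f_{s_0}}$ over $D_i$. Then $H$ generates the linear path from $K'_f$ to $K'_{f+w}$. Being $C^2$-small, it also moves $K_h$ through a nondecreasing family of graphs over $K$, carried by $U$. By Lemma~\ref{lem:lens}(i) and \eqref{eq:pathH}, $\delta(K_h,L;H)=0$. Lemma~\ref{lem:local} gives $\delta(K'_f,L;H)=0$, so the step is invisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\cC=\{L_0,K\}$. By Propositions~\ref{prop:exist} and~\ref{prop:rep}, it remains to prove \eqref{eq:main} for a sheaf $F$ representing $L$ in $W$.

Let $z\in W\setminus\gsupp(L)$. By Proposition~\ref{prop:dyn}, all families carried by a small neighborhood of $z$ are invisible. Lemma~\ref{lem:lens}(ii) gives $z\notin\RS(F)$.

Conversely, put $U=W\setminus\RS(F)$. Let $H\ge0$ be supported in $U$, and let $N$ be any brane. Transport a chart of $N$ by the flow of $H$, obtaining a chart $W_s$ for each $H^{(s)}N$. Choose a sheaf $F_s$ representing $L$ in $W_s$. By Lemma~\ref{lem:chart}, $\RS(F_s)$ avoids $U\cap W_s$.

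For a time which is uniform in $s$, the flow of $H$ moves $H^{(s)}N$ through graphs in $W_s$. These form a nondecreasing family carried by $U\cap W_s$, which is invisible by Lemma~\ref{lem:lens}(i). Concatenating and using \eqref{eq:pathH}, we get $\delta(N,L;H)=0$. As $N$ and $H$ are arbitrary, Proposition~\ref{prop:dyn} shows that $U$ avoids $\gsupp(L)$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item By Proposition~\ref{prop:dyn} and Lemma~\ref{lem:bars}, the $\gamma$-support does not change when $\hbar$ decreases. So an element of the completion, defined for one value of $\hbar$, can be tested in a Weinstein neighborhood of any closed connected Lagrangian.
\item The $\gamma$-support of a brane $L$ is its underlying Lagrangian, even if the latter is displaceable or obstructed. A Hamiltonian supported away from $L$ gives a path with zero generating function, hence fixes $L$. Given $z\in L$, take a brane $K$ transverse to $L$ through $z$, and a small bump function $H$ with $H(z)>0$. By (F4), the continuation map is not an isomorphism modulo $\fm$. By the proof of Lemma~\ref{lem:bars} and \eqref{eq:cone}, the path is not invisible. In particular, branes at distance zero have the same underlying Lagrangian.
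\end{enumerate}
\end{remarks}

\section{An application to the Humili\`ere completion}\label{sec:appl}

Assume that $\omega$ vanishes on $\pi_2(X,L_0)$. Floer theory on the orbit of $L_0$ is then defined over $\Lambda_0$ itself. After inverting $T$, continuation gives an isomorphism $w$ from $L$ to $L'$, well defined up to a power of $T$. The usual spectral distance \cite{Lec,Vit22}, which we denote by $\gamma_\infty$, is the infimum of $a+b$ such that $T^aw$ and $T^bw^{-1}$ are defined over $\Lambda_0$. It depends only on the underlying Lagrangians.

The endomorphism ring of a brane is almost isomorphic to $H^*(L_0)\otimes\Lambda_0$, which has no torsion. Hence $\gamma\le\gamma_\infty$, and there is an equivariant map $L\mapsto\bar L$ from the completion for $\gamma_\infty$ to $\hL(L_0)$.

Suppose that $X$ is Liouville and $L_0$ is exact. In that case \cite{Vit22} completes the set of all exact Lagrangians in the Floer--Fukaya class of $L_0$. This gives the same space, by an argument of Arnaud, Humili\`ere and Viterbo \cite{AHV}. Given $L'$ in the class, modify the Liouville form by the differential of a compactly supported function so that it vanishes on $L'$. The backward Liouville flow then preserves $L'$, moves $L_0$ by an exact isotopy, and contracts $\gamma_\infty$ exponentially. So the orbit of $L_0$ is dense.

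\begin{corollary}\label{cor:viterbo}
Let $L$ belong to the completion for $\gamma_\infty$ of the orbit of a weakly exact Lagrangian, or of a Floer--Fukaya class of exact Lagrangians in a Liouville manifold. Then its $\gamma$-support in the sense of \cite{Vit22} is $\gsupp(\bar L)$. In every chart $W$, it therefore coincides with the reduced micro-support of any sheaf representing $\bar L$.
\end{corollary}

\begin{proof}
A Hamiltonian fixing $L$ fixes $\bar L$, which gives one inclusion. For the other, let $z\notin\gsupp(\bar L)$, let $B$ be as in Proposition~\ref{prop:dyn}, and let $H\ge0$ be supported in $B$. Take a smooth $L'$ with $\gamma_\infty(L,L')<\eta<\hbar/2$. Then $\delta(K,L';H)\le\eta$ for every brane $K$.

For generic $K$ in the orbit of $L_0$, the homology of the cone of $\sigma_H$ modulo $T^\hbar$ is thus killed by $T^{2\eta}$, by \eqref{eq:cone}. Since $2\eta<\hbar$, the decomposition in Lemma~\ref{lem:bars} shows that the same holds over $\Lambda_0$. So $\sigma_H(K,L')$ has defect at most $2\eta$ over $\Lambda_0$, for all $K$ in the orbit by continuity.

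The proof of \eqref{eq:yoneda} now shows that the continuation element $e_H(H^{-1}L')$ has an inverse over $\Lambda_0$ up to $T^c$, for every $c>4\eta$. Hence $\gamma_\infty(H^{-1}L',L')\le4\eta$, and letting $\eta\to0$ gives $HL=L$. Hamiltonians of arbitrary sign are handled as in Proposition~\ref{prop:dyn}.
\end{proof}

\begin{remark}\label{rem:recover}
Let $X=T^*M$ and let $K$ be the zero section. For a smooth exact $L$, Viterbo \cite{Vit19} identifies the action-filtered Floer cohomology of $(K_f,L)$ with the persistence module $c\mapsto H^*_{\{t\ge f+c\}}(M\times\bR;F_L)$, compatibly with products. So the bars of
\[
c\mapsto H^*(\Omega_{g+c},\Omega_{f+c};F_L)
\]
have the same lengths as those of the cone of the continuation map over $\Lambda_0$.

If $L=\lim L_n$, then $F_L$ is the limit of the $F_{L_n}$ for the interleaving distance \cite{GV}. Hence $\delta(f,g)=0$ exactly when all the transition maps of this persistence module vanish. As in Proposition~\ref{prop:rep}, this is equivalent to the vanishing of the module itself. Thus $F_L$ represents $\bar L$ in every disc bundle, and Corollary~\ref{cor:viterbo} gives back \eqref{eq:AGHIV} over $\mathbb F_2$.
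\end{remark}

\end{document}
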